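\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\app}{{}^\frown}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Combs with many dominating vertices]{Duality theorems for combs\\ with many dominating vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bürger and Kurkofka described the graphs in which no comb attached to a given vertex set is dominated. For every cardinal $\kappa$, we describe those in which no such comb is dominated by $\kappa$ vertices. The description comes from a structure theorem for all connected graphs: each has a tree-like decomposition along finite separators whose parts at nodes are finite, whose limit points are the ends of the graph, and whose part at an end consists of exactly the vertices dominating that end.

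Normal trees and ordinary tree-decompositions with finite separators serve as complementary structures precisely when $\kappa\le\aleph_0$. Indeed, we construct a connected graph in which every end is countably dominated but no spanning tree contains a ray from every end.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A duality theorem certifies that a graph lacks some substructure by exhibiting a \emph{complementary} structure, one that exists if and only if the first does not. Our substructures are combs. A \emph{comb attached to} a vertex set $U$ consists of a ray, its \emph{spine}, and infinitely many disjoint, possibly trivial, paths from that ray to~$U$. The ends containing such a spine form the set $\partial U$. A vertex \emph{dominates} a ray, and the end of that ray, if it sends an infinite fan to the ray. We write $\Dom(\omega)$ for the set of vertices dominating an end~$\omega$. Given a cardinal $\kappa$, we call a comb \emph{$\kappa$-dominated} if at least $\kappa$ vertices dominate its spine.

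Bürger and Kurkofka found complementary structures for $\kappa=0$ in~\cite{BK1} and for $\kappa=1$ in~\cite{BK2}. If a connected graph has no dominated comb attached to~$U$, they obtain a normal tree containing $U$ whose rays are undominated. They also obtain a tree-decomposition that displays $\partial U$ and has essentially disjoint connected separators, in which all parts meet $U$ finitely and only parts at leaves can be infinite.

Much more is now known about such tree-decompositions. Koloschin, Krill and Pitz~\cite{KKP} showed that the sets of ends which can be displayed with finite separators are exactly the $G_\delta$ sets of ends in~$|G|$. Albrechtsen, Pitz and Schaut~\cite{APS}, extending~\cite{AJKP1}, showed that the dominating vertices and the combined degrees of these ends can then be displayed too. But once $\kappa$ is uncountable, excluding $\kappa$-dominated combs no longer makes $\partial U$ displayable (Example~\ref{ex:ladders}), and these results do not apply.

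We settle the problem for all $\kappa$ by allowing the decomposition to continue beyond its limit points. A \emph{tree-like decomposition} is given by a nested set of separations of finite order. It has parts at \emph{nodes} and at \emph{limits}, which take the roles of the nodes and the ends of a decomposition tree; see Section~\ref{sec:def}.

\begin{mainresult}\label{thm:dual}
For a connected graph $G$, a set $U\subseteq V(G)$ and any cardinal $\kappa$, exactly one of the following holds:
\begin{enumerate}
\item some comb attached to $U$ is $\kappa$-dominated in $G$;
\item $G$ has a tree-like decomposition displaying $\partial U$ in which
\begin{itemize}
\item[--] the parts at nodes meet $U$ finitely,
\item[--] the parts at nodes other than leaves are finite, and
\item[--] the parts at limits have fewer than $\kappa$ vertices.
\end{itemize}
\end{enumerate}
\end{mainresult}

In fact one decomposition works for all $\kappa$ at once, and it exists without any assumption on $G$ or~$U$. This is our main result.

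\begin{mainresult}\label{thm:structure}
For every connected graph $G$ and every $U\subseteq V(G)$ there is a tree-like decomposition of $G$ displaying $\partial U$ in which
\begin{itemize}
\item[--] the parts at nodes meet $U$ finitely,
\item[--] the parts at nodes other than leaves are finite, and
\item[--] the part at the limit corresponding to $\omega\in\partial U$ is exactly $\Dom(\omega)$.
\end{itemize}
\end{mainresult}

The closest earlier result for arbitrary graphs is due to Kurkofka and Pitz~\cite{KP}, who display all ends by a transfinite partition tree of finite adhesion. The first half of our proof is a variant of their construction. Their parts at limits, however, are \emph{envelopes} of ends, whose size is not bounded in terms of the number of dominating vertices. The new step is to cut these parts down to $\Dom(\omega)$.

For countable $\kappa$ the construction stays within ordinary trees, and it extends both main theorems of~\cite{BK2} in their original form.

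\begin{mainresult}\label{thm:nt}
For a connected graph $G$, a non-empty set $U\subseteq V(G)$ and $\kappa\le\aleph_0$, exactly one of the following holds:
\begin{enumerate}
\item some comb attached to $U$ is $\kappa$-dominated in $G$;
\item $U$ lies in a normal tree $T\subseteq G$ each of whose rays is dominated in $G$ by fewer than $\kappa$ vertices.
\end{enumerate}
In \textup{(ii)} one can also require that $U$ be cofinal in $T$ and that the components of $G-T$ have finite neighbourhoods.
\end{mainresult}

The companion for tree-decompositions is Theorem~\ref{thm:td}. These two countable statements are close to known results. For $U=V(G)$ and $\kappa=\aleph_0$ they essentially go back to~\cite{Halin78,RST,Diestel94}, and the existence of a normal tree containing $U$ also follows from the work of Pitz~\cite{Pitz}.

To exclude combs, Theorem~\ref{thm:nt} uses only one property of~$T$: it contains a ray from every end in~$\partial U$. One might hope that trees with just this property cover some uncountable~$\kappa$. They do not.

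\begin{mainresult}\label{thm:counter}
There is a connected graph in which every end is dominated by at most countably many vertices, but no spanning tree contains a ray from every end. Indeed, every spanning tree misses an end with only finitely many dominating vertices.
\end{mainresult}

Halin's conjecture that every connected graph has an end-faithful spanning tree was refuted by Seymour and Thomas~\cite{ST} and by Thomassen~\cite{Thomassen}. Their graphs are one-ended, so they do have spanning trees with a ray from every end. We know of no earlier graph without such a tree.

Section~\ref{sec:treelike} proves Theorems~\ref{thm:dual} and~\ref{thm:structure}, and Section~\ref{sec:nt} proves Theorems~\ref{thm:nt} and~\ref{thm:counter}. Section~\ref{sec:td} deals with ordinary tree-decompositions. There we also show that the natural common strengthening of Theorem~\ref{thm:structure} and~\cite{AJKP1,APS}, which would display combined degrees as well, is false.

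Our terminology follows~\cite{Diestel}, and we identify vertex sets with the subgraphs they induce. For finite $Z\subseteq V(G)$, the component of $G-Z$ containing tails of the rays in $\omega$ is $C(Z,\omega)$. Thus $v\in\Dom(\omega)$ if and only if $v\in Z\cup C(Z,\omega)$ for all finite~$Z$, and $\omega\in\partial U$ if and only if every $C(Z,\omega)$ meets~$U$. We use two standard tools.
\begin{itemize}
\item The \emph{star-comb lemma} \cite[Lemma~8.2.2]{Diestel}: for every infinite vertex set $W$ in a connected graph there is a comb attached to $W$ or a subdivided infinite star with all leaves in~$W$.
\item The \emph{direction theorem}~\cite{DK}: if $d$ assigns to each finite $Z$ a component of $G-Z$, and $d(Z')\subseteq d(Z)$ whenever $Z\subseteq Z'$, then $d=C(\,\cdot\,,\omega)$ for a unique end~$\omega$.
\end{itemize}
Call a vertex set \emph{inseparable} if no two of its vertices are separated by finitely many other vertices. Every set $\Dom(\omega)$ is inseparable. Conversely, by the direction theorem, every infinite inseparable set is included in some $\Dom(\omega)$.

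\section{$\kappa$-dominated combs and tree-like decompositions}\label{sec:treelike}

\noindent We begin with the definitions and with the consequences of Theorem~\ref{thm:structure}. Its proof takes up the rest of the section. Throughout, $G$ is connected and $U\subseteq V(G)$.

\subsection{Tree-like decompositions}\label{sec:def}
Two vertex sets \emph{touch} if they meet or are joined by an edge. A \emph{region} is a non-empty connected vertex set $C$ whose neighbourhood $N(C)$ is finite. An end $\omega$ \emph{lives in} $C$ if $C=C(N(C),\omega)$. A \emph{tree-like decomposition} of $G$ is a set $\cR$ of regions such that
\begin{enumerate}[label=(R\arabic*)]
\item $V(G)\in\cR$, and any two members that touch are comparable under inclusion;
\item for each $C\in\cR$, every member properly included in $C$ lies in a maximal such member.
\end{enumerate}
By (R1), the separations $\{C\cup N(C),V(G)\setminus C\}$ with $C\in\cR$ are nested.

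A \emph{point} of $\cR$ is a non-empty chain $t\subseteq\cR$ that is closed under taking supersets in~$\cR$. It is a \emph{node} if it has a least member, and a \emph{limit} otherwise. A node is a \emph{leaf} if its least member is minimal in~$\cR$. The \emph{part} at a point $t$ is
\[
V_t:=\bigcap_{C\in t}\bigl(C\cup N(C)\bigr)\ \setminus\bigcup_{C\in\cR\setminus t}C .
\]
For a node $t$ with least member $C$, condition (R1) turns this into
\begin{equation}\label{eq:node}
V_t=\bigl(C\cup N(C)\bigr)\setminus\bigcup\{\,C'\in\cR\mid C'\subsetneq C\,\}.
\end{equation}

The parts obey the usual axioms. A vertex $v$ defines the point $t_v:=\{C\in\cR\mid v\in C\}$. This is the least point whose part contains~$v$, and if $v\in V_t$ then $v\in V_s$ for all points $s$ with $t_v\subseteq s\subseteq t$. If $uv$ is an edge, then $t_u$ and $t_v$ are comparable, and the part at the larger one contains $u$ and~$v$.

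An end $\omega$ defines the point $t_\omega:=\{C\in\cR\mid\omega\text{ lives in }C\}$. We say that $\cR$ \emph{displays} a set $\Psi$ of ends if $\omega\mapsto t_\omega$ maps $\Psi$ bijectively onto the set of limits and maps all other ends to nodes. A vertex dominating $\omega$ lies in $C\cup N(C)$ if $\omega$ lives in the region~$C$, and outside $C$ otherwise. Hence
\begin{equation}\label{eq:dom}
\Dom(\omega)\subseteq V_{t_\omega}.
\end{equation}

Suppose that $\cR$ is \emph{point-finite}, that is, each vertex lies in only finitely many members. Then the nodes form a rooted tree~$T$, and their parts form an ordinary tree-decomposition. The edge below the node with least member $C$ has separator $N(C)$, and the vertices strictly above this edge are those of~$C$. The limits correspond to the ends of~$T$, and `displaying' has its usual meaning.

\begin{proof}[Proof of Theorem~\ref{thm:dual} from Theorem~\ref{thm:structure}]
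Assertion (i) says that $|\Dom(\omega)|\ge\kappa$ for some $\omega\in\partial U$. By~\eqref{eq:dom}, this rules out~(ii). If (i) fails, the decomposition from Theorem~\ref{thm:structure} satisfies~(ii).
\end{proof}

Taking $U=V(G)$ gives a duality theorem for infinite connectivity. It may be compared with that of Gollin and Heuer~\cite{GH} for $k$-connected sets with $k$ finite.

\begin{corollary}
Let $\kappa$ be infinite. A connected graph has no inseparable set of size $\kappa$ if and only if it has a tree-like decomposition all of whose parts have size less than~$\kappa$.
\end{corollary}

\begin{proof}
An infinite inseparable set lies in some $\Dom(\omega)$, and so by~\eqref{eq:dom} in a part of every tree-like decomposition. Conversely, Theorem~\ref{thm:structure} with $U=V(G)$ gives a decomposition whose infinite parts are inseparable.
\end{proof}

\subsection{Cells and cores}\label{sec:cells}
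Following Polat~\cite{Polat}, call a vertex set $W$ \emph{concentrated} in an end $\omega$ if $W\setminus C(Z,\omega)$ is finite for every finite~$Z$. For example, $\Dom(\omega)$ is concentrated in~$\omega$. A set concentrated in $\omega$ meets every ray from another end finitely. Our first lemma is a version of the envelope construction of~\cite{KP}; maximal sets of disjoint rays are used for the same purpose in~\cite{BK2}.

\begin{lemma}\label{lem:envelope}
Let $\omega$ be an end and $K$ a connected vertex set with $\emptyset\ne N(K)\subseteq\Dom(\omega)$. There is a connected set $X\subseteq K$ such that
\begin{enumerate}
\item $X\cup N(K)$ is concentrated in $\omega$;
\item $X$ contains $K\cap\Dom(\omega)$ and a neighbour of every vertex in $N(K)$;
\item every ray from $\omega$ that lies in $K$ meets $X$ infinitely often;
\item every component of $K\setminus X$ is a region.
\end{enumerate}
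\end{lemma}

\begin{proof}
Let $W$ consist of $K\cap\Dom(\omega)$, one neighbour in $K$ of each vertex in $N(K)$, and the vertices of a maximal set of disjoint rays from $\omega$ in~$K$. Let $X$ be the down-closure of $W$ in some rooted spanning tree of~$K$. Then $X$ is connected and satisfies~(ii). Maximality, applied to the tails of a ray, gives~(iii).

For (i), let $Z$ be finite. The set $Z\cup C(Z,\omega)$ contains $\Dom(\omega)$ and all neighbours of vertices in $N(K)\setminus Z$. Only finitely many of the chosen rays meet~$Z$. These have tails in $C(Z,\omega)$, and the others lie in $C(Z,\omega)$ entirely. So $W\setminus C(Z,\omega)$ is finite. Every $x\in X\setminus C(Z,\omega)$ lies below some $w\in W$, and either $w\notin C(Z,\omega)$ or the tree path from $x$ to $w$ meets~$Z$. Thus $x$ lies in the down-closure of the finite set $(W\setminus C(Z,\omega))\cup(Z\cap K)$. This proves~(i).

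Suppose that a component $C$ of $K\setminus X$ has infinite neighbourhood. Attach the vertices of $N(C)$ as leaves to a spanning tree of~$C$, and apply the star-comb lemma to $N(C)$ in this tree. By~(i), $N(C)$ is concentrated in~$\omega$. So we find a star whose centre lies in $C$ and dominates~$\omega$, or a comb whose spine belongs to $\omega$ and has a tail in~$C$. This contradicts (ii) or~(iii).
\end{proof}

We now define increasing vertex sets $W_\alpha$ by transfinite recursion, with $W_0=\emptyset$ and with unions at limit ordinals. The components of $G-W_\alpha$ are the \emph{cells} of \emph{level}~$\alpha$. Each cell $K$ receives a \emph{core} $X_K$, a non-empty connected subset of $K$ such that
\begin{equation}\label{eq:serve}
\text{every vertex in $N(K)$ has a neighbour in $X_K$.}
\end{equation}
There are three cases.
\begin{itemize}
\item If $K$ is a region avoiding $U$, we put $X_K:=K$ and call $K$ \emph{idle}.
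\item If $K$ is a region meeting $U$, then $X_K$ is any finite connected subset of $K$ that meets $U$ and satisfies~\eqref{eq:serve}.
\item If $K$ is not a region, we shall specify an end $\omega_K$ with $N(K)\subseteq\Dom(\omega_K)$. Then $X_K$ is given by Lemma~\ref{lem:envelope}.
\end{itemize}
We obtain $W_{\alpha+1}$ by adding the cores of all cells of level $\alpha$ to~$W_\alpha$. Requirement~\eqref{eq:serve} is borrowed from proofs that graphs without a subdivided $K^{\aleph_0}$ have normal spanning trees; compare~\cite{RST,Pitz}.

The components of $K\setminus X_K$ are the \emph{children} of~$K$. They are cells of the next level, and in all three cases they are regions. The following facts are immediate.
\begin{enumerate}[label=(C\arabic*)]
\item Cells that touch are comparable. A cell of level $\alpha$ lies properly in exactly one cell of each smaller level. Every cell properly included in $K$ lies in a child of~$K$.
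\item If $K''\subseteq K'\subseteq K$ are cells, then $N(K'')\setminus K\subseteq N(K')$.
\item Every vertex in $N(K)$ lies in the core of a cell that properly includes~$K$.
\end{enumerate}

A \emph{thread} is a decreasing sequence $\cK=(K_\alpha\mid\alpha<\lambda)$, where $\lambda$ is a limit ordinal and $K_\alpha$ is a cell of level~$\alpha$. Put $D(\cK):=\bigcap_\alpha K_\alpha$, and let $L(\cK)$ be the set of vertices that lie in $N(K_\alpha)$ for all large $\alpha<\lambda$. By~(C2), it is equivalent to ask this for cofinally many~$\alpha$. The cells of level $\lambda$ are exactly the components of the sets $D(\cK)$ for threads of length~$\lambda$. The next lemma involves only cores of levels below~$\lambda$, so it is available at step $\lambda$ of the recursion.

\begin{lemma}\label{lem:thread}
Let $\cK=(K_\alpha\mid\alpha<\lambda)$ be a thread, $D=D(\cK)$ and $L=L(\cK)$.
\begin{enumerate}
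\item The neighbourhood of each component of $D$ is an infinite subset of~$L$.
\end{enumerate}
Furthermore, there is an end $\omega_\cK\in\partial U$ such that
\begin{enumerate}[resume]
\item $\omega_\cK$ lives in every region in $\cK$, and $L\subseteq\Dom(\omega_\cK)$;
\item $\omega_\cK$ contains every ray that avoids $D$ and meets all the regions in~$\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a component of~$D$. A vertex in $N(K)$ lies outside~$D$. So for all large $\alpha$ it lies outside $K_\alpha$, and hence in $N(K_\alpha)$. If $N(K)$ were finite, it would avoid some~$K_\alpha$. As $K_\alpha$ is connected, this would give $K=K_\alpha$, although $K\subseteq K_{\alpha+1}$. This proves~(i).

Let $Z$ be finite. The cores $X_\alpha:=X_{K_\alpha}$ are disjoint, so they avoid $Z$ for all large~$\alpha$. We claim that for all large $\alpha$ they lie in one component $d(Z)$ of $G-Z$. If $D=\emptyset$, this holds because some $K_\alpha$ avoids~$Z$. Otherwise (i) provides a vertex in $L\setminus Z$, and by~\eqref{eq:serve} this vertex has a neighbour in $X_\alpha$ for all large~$\alpha$. The direction theorem now gives an end $\omega_\cK$ with $C(Z,\omega_\cK)=d(Z)$ for all finite~$Z$.

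If $\alpha$ is a successor, then $K_\alpha$ is a region with a child, so $X_\alpha$ meets~$U$. Hence $\omega_\cK\in\partial U$. If $K_\alpha$ is a region, then $d(N(K_\alpha))=K_\alpha$. Every vertex in $L$ has a neighbour in every $d(Z)$, by~\eqref{eq:serve}. This proves~(ii).

Let $R$ be a ray as in~(iii), and let $Z$ be finite. Every finite subpath of $R$ avoids $K_\alpha$ for large~$\alpha$, so the tails of $R$ are as in (iii) too, and we may assume that $R$ avoids~$Z$. For every large successor~$\alpha$, the ray $R$ starts outside $K_\alpha$ and meets~$K_\alpha$. So it meets $N(K_\alpha)$ and touches $X_\alpha\subseteq d(Z)$. Thus $R\subseteq d(Z)$, as required.
\end{proof}

By Lemma~\ref{lem:thread}(i), the cells that are not regions are exactly those whose level is a limit ordinal. We call them \emph{limit cells}. For a limit cell $K$ we put $\omega_K:=\omega_\cK$, where $\cK$ is the thread of cells properly including~$K$. Then $N(K)\subseteq\Dom(\omega_K)$, which completes the definition of the recursion. It ends when $W_\alpha=V(G)$, and the cores then partition $V(G)$.

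\subsection{Cutting off the vertices that do not dominate}
Let $K$ be a limit cell, and put $Y_K:=X_K\setminus\Dom(\omega_K)$. This set may be much larger than $\Dom(\omega_K)$. We exhaust it by increasing sequences of regions.

\begin{lemma}\label{lem:patch}
For each limit cell $K$ there is a set of regions, the \emph{patches} of~$K$, such that
\begin{enumerate}
\item each patch is the union of a non-empty finite subset of $Y_K$ with all the children of $K$ that touch this subset;
\item every vertex in $Y_K$ lies in a patch;
\item patches that touch are comparable, and each patch includes only finitely many others;
\item $\omega_K$ lives in no patch and in no child of~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\omega_K$. For $y\in Y_K$, let $B_y$ consist of $y$ and all children of $K$ adjacent to~$y$. Then $B_y$ is connected and $N(B_y)\subseteq X_K\cup N(K)$.

We claim that $N(B_y)$ is finite. As $y$ does not dominate~$\omega$, there is a finite $Z$ with $y\notin Z\cup C(Z,\omega)$. Only finitely many children meet~$Z$, and each has a finite neighbourhood. The rest of $B_y$ is connected, contains $y$ and avoids~$Z$, so it has no neighbour in $C(Z,\omega)$. Since $X_K\cup N(K)$ is concentrated in~$\omega$, the claim follows.

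Join distinct $y,y'\in Y_K$ in an auxiliary graph if $B_y$ and $B_{y'}$ touch. As distinct children do not touch, this happens only if $y$ and $y'$ are adjacent to each other or to a common child. In both cases $y'\in N(B_y)$. So the auxiliary graph is locally finite. Fix a vertex in each of its components~$Q$, and let $Q_n$ be the ball of radius $n$ around this vertex. The patches are the sets $\bigcup_{y\in Q_n}B_y$, for all $Q$ and all $n\in\N$. They are regions and satisfy (i)--(iii). Patches and children meet $X_K$ finitely, so (iv) follows from Lemma~\ref{lem:envelope}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\cR$ consist of all cells that are regions and all patches of limit cells. By Lemma~\ref{lem:patch}(i), a child of $K$ that touches a patch of $K$ is included in that patch. We also note:
\begin{itemize}
\item[$(*)$] If $K$ is a cell and $C\in\cR$ is properly included in $K$, then $C$ is a patch of $K$ or lies in a child of $K$.
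\end{itemize}
For cells $C$ this is~(C1). If $C$ is a patch of~$K'$, then $K'$ is comparable with~$K$. It cannot include $K$ properly, since $C$ meets $X_{K'}$. So $K'=K$, or $K'$ lies in a child of~$K$.

\smallskip\noindent\emph{Condition \textup{(R1)}.}
For two cells, use~(C1). Let $M$ be a patch of~$K$, and let $K'$ be any cell touching~$M$. Either $K'\supseteq K\supseteq M$, or $K'$ lies in a child of $K$ that touches~$M$, and then $K'\subseteq M$. Finally, let $M$ touch a patch $M'$ of a cell~$K'$. If $K'=K$, use Lemma~\ref{lem:patch}(iii). Otherwise we may assume that $K'\subsetneq K$, and then $M'\subseteq K'\subseteq M$ as before.

\smallskip\noindent\emph{Condition \textup{(R2)} and the parts at nodes.}
Let $t$ be the node with least member~$C$. If $C$ is a cell, then by $(*)$ every member properly included in $C$ lies in a child of~$C$. So (R2) holds at~$C$, and $V_t=X_C\cup N(C)$ by~\eqref{eq:node}. This set is finite unless $C$ is idle. If $C$ is idle, then $t$ is a leaf and $V_t\cap U\subseteq N(C)$ is finite.

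If $C$ is a patch of~$K$, then by $(*)$ every member properly included in $C$ is one of finitely many patches of~$K$, or lies in a child of $K$ that is included in~$C$. So (R2) holds at~$C$, and $V_t\subseteq(C\cap Y_K)\cup N(C)$ is finite.

\smallskip\noindent\emph{Ends in $\partial U$ define limits.}
Suppose that $\omega\in\partial U$ and that $t=t_\omega$ has a least member~$C$. Then $C$ meets~$U$, so it is not an idle cell, and $V_t$ is finite. By~\eqref{eq:node} and~(R2), the connected set $C(V_t,\omega)\subseteq C$ is covered by the maximal members properly included in~$C$. These do not touch each other, so $\omega$ lives in one of them. This contradicts the choice of~$C$.

\smallskip\noindent\emph{Every limit is defined by an end in $\partial U$.}
Let $t$ be a limit. Every member of $t$ includes a cell belonging to~$t$. Indeed, if $M\in t$ is a patch of~$K$, then $t$ has infinitely many members inside~$M$. By $(*)$ and Lemma~\ref{lem:patch}(iii), one of them lies in a child of~$K$. This child is included in $M$ and belongs to~$t$.

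It follows that the cells including some member of $t$ form a thread~$\cK$, that the regions in $\cK$ belong to~$t$, and that $D:=D(\cK)=\bigcap t$. No member of $t$ is included in~$D$. Put $\omega:=\omega_\cK\in\partial U$. Each component $K$ of $D$ is a limit cell with $\omega_K=\omega$.

By Lemma~\ref{lem:thread}(ii) we have $t\subseteq t_\omega$. Suppose that $\omega$ lives in some $C\in\cR\setminus t$. Then $C$ meets every member of $t$ and includes none, so $C\subseteq D$. Being a region, $C$ lies properly in a component of~$D$. Now $(*)$ contradicts Lemma~\ref{lem:patch}(iv). Hence $t=t_\omega$.

\smallskip\noindent\emph{No other end defines $t$.}
Suppose that $t_{\omega'}=t$ with $\omega'\neq\omega$. As $N(D)\subseteq\Dom(\omega)$ is concentrated in~$\omega$, some ray $R\in\omega'$ avoids $N(D)$. By Lemma~\ref{lem:thread}(iii), $R$ meets~$D$, so it lies in a component $K$ of~$D$. Since $X_K$ is concentrated in~$\omega$, a tail of $R$ lies in a child of~$K$. This child belongs to $t_{\omega'}\setminus t$, a contradiction.

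We have now shown that $\cR$ displays $\partial U$.

\smallskip\noindent\emph{The part at $t$.}
By~\eqref{eq:dom}, it remains to show that every $v\in V_t$ dominates~$\omega$. If $v\notin D$, then $v\in N(C)$ for all sufficiently small regions $C$ in~$\cK$, so $v\in L(\cK)\subseteq\Dom(\omega)$. Otherwise $v$ lies in a component $K$ of~$D$. The children and patches of $K$ belong to $\cR\setminus t$, so they do not contain~$v$. But they cover $K\setminus\Dom(\omega)$, by Lemma~\ref{lem:patch}(ii). Hence $v\in\Dom(\omega)$.
\end{proof}

\section{$\kappa$-dominated combs and normal trees}\label{sec:nt}

\subsection{The duality for countable $\kappa$}
We use the following facts about rooted trees $T\subseteq G$. Here $\lceil x\rceil$ denotes the down-closure of $x$ in~$T$.
\begin{enumerate}[label=(N\arabic*)]
\item If $T$ is normal, then $\lceil x\rceil\cap\lceil y\rceil$ separates $x,y\in T$ in~$G$, and every end in $\partial V(T)$ contains a ray of~$T$ \cite[Lemmas~2.10 and~2.11]{BK1}.
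\item If $U$ is cofinal in $T$, then $\partial V(T)=\partial U$ \cite[Lemma~2.13]{BK1}.
\item In a connected graph, every finite vertex set lies in a finite normal tree with any prescribed root; see the proof of \cite[Theorem~8.2.4]{Diestel}.
\end{enumerate}

\begin{lemma}\label{lem:finitelevel}
If $\Dom(\omega)$ is finite for all $\omega\in\partial U$, then all cells have finite level, however the cores are chosen.
\end{lemma}

\begin{proof}
For a limit cell $K$, the infinite set $N(K)$ would dominate $\omega_K\in\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nt}]
By (N1), assertions (i) and (ii) exclude each other. Suppose that (i) fails. We choose the cores so that those of the non-idle cells of levels at most $n$ together form the vertex set of a normal tree~$T_n$. Let $T_0$ be a single vertex of~$U$.

Given~$T_n$, let $K$ be a non-idle cell of level $n+1$. By (C3) it is a component of $G-T_n$, so $N(K)$ is a finite chain in~$T_n$. Let $x$ be the top of this chain, and let $r\in K$ be a neighbour of~$x$. By~(N3), $G[K]$ has a finite normal tree rooted at $r$ that meets $U$ and contains a neighbour of every vertex in $N(K)$. Take its vertex set as~$X_K$, and attach the tree to $T_n$ by the edge~$xr$. Doing this for all $K$ gives~$T_{n+1}$. This tree is normal, because a $T_{n+1}$-path starting in $X_K$ either stays in $K$ or ends in $N(K)$, below~$X_K$.

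The union $T'$ of the $T_n$ is normal. By Lemma~\ref{lem:finitelevel}, the components of $G-T'$ are the idle cells. In particular $U\subseteq V(T')$. Let $T$ be the down-closure of $U$ in~$T'$, which is again normal. By~(N2), its rays belong to ends in~$\partial U$, so they are dominated by fewer than $\kappa$ vertices. A component $C$ of $G-T$ is either an idle cell or contains a vertex $x\in T'$. In the latter case $N(C)\subseteq\lceil x\rceil$ by~(N1). In both cases $N(C)$ is finite.
\end{proof}

\subsection{A graph whose spanning trees all miss an end}\label{sec:H}
We now construct the graph $H$ for Theorem~\ref{thm:counter}. Like the graph of Seymour and Thomas~\cite{ST}, it arises by closing off under countable sequences in $\aleph_1$ steps. It is similar in spirit to the uncountably chromatic graphs without uncountable infinitely connected sets of Soukup~\cite{Soukup} and of Bowler and Pitz~\cite{BP}.

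All sequences are finite or indexed by~$\N$. We write $x\rest i=(x_0,\dots,x_{i-1})$, and $p\sqsubseteq x$ if $p$ is an initial segment of~$x$, possibly $x$ itself. For finite~$p$, we write $|p|$ for its length and $p\app x$ for the sequence obtained by appending $x$ as a single entry.

For $\alpha<\omega_1$, let $S_\alpha$ be the set of all sequences $x$ whose entries satisfy
\[
x_i\in\bigcup_{\beta<\alpha}S_\beta\qquad\text{and}\qquad x\rest i\sqsubseteq x_i .
\]
Thus $S_0$ contains just the empty sequence. The vertex set of $H$ is $\bigcup_{\alpha<\omega_1}S_\alpha$, and every vertex is joined to all its entries. The \emph{rank} of $x$ is the least $\alpha$ with $x\in S_\alpha$. Entries of $x$ have smaller rank than~$x$, so $H$ is connected. If $i<j$, then $x_i$ is the $i$th entry of~$x_j$, so the ranks of the entries of $x$ increase strictly.

Initial segments of vertices are vertices. If $p\sqsubseteq x$ are vertices and $p$ is finite, then $p\app x$ is a vertex; in particular $p\app p$ is one. The union of a sequence $q_0\sqsubset q_1\sqsubset\cdots$ of finite vertices is a vertex too.

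Let $A_x$ be the set of vertices from which $x$ can be reached by passing to an entry finitely often, possibly zero times. This set is connected, and its vertices other than $x$ have larger rank than~$x$. If $y\in A_x$, then $A_y\subseteq A_x$.

\begin{lemma}\label{lem:H}
Let $x$ and $y$ be vertices of $H$.
\begin{enumerate}
\item If $x$ is finite and $x\sqsubseteq y$, then $y\in A_x$.
\item If $y\in A_x$ and $y_i\notin A_x$, then $y\rest(i+1)\sqsubseteq x$. Hence $N(A_x)$ is the set of entries of~$x$.
\item Every inseparable set in $H$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on the rank of~$y$, the case $y=x$ being clear. For~(i), apply the induction hypothesis to $y_{|x|}$. For~(ii), some entry $y_j$ lies in~$A_x$. Then so do all later entries, so $j>i$. Hence $y\rest(i+1)\sqsubseteq y_j$, and the induction hypothesis applies to~$y_j$. The statement about $N(A_x)$ follows, since every vertex with an entry in $A_x$ lies in~$A_x$.

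For (iii), we first show that distinct non-adjacent vertices $x$ and $y$ can be finitely separated. Assume that the rank of $y$ is at most that of~$x$. It suffices to find a finite $p\sqsubseteq x$ with $y\notin A_p$. For then the entries of~$p$, which include neither $x$ nor~$y$, separate the two. If $x$ is finite, take $p=x$. So let $x$ be infinite, and suppose that $y\in D:=\bigcap_nA_{x\rest n}$. Choose $z\in D$ of least rank with $y\in A_z$. No entry of $z$ lies in~$D$, so $z\sqsubseteq x$ by~(ii). If $z$ were finite, then by (i) the vertex $x\rest(|z|+1)$ would have larger rank than~$z$, contradicting $z\in D$. So $z=x$ and $y\in A_x$, contrary to our assumption on the ranks.

An inseparable set $I$ therefore induces a complete graph. Of any two of its vertices, the one of smaller rank is an entry of the other, so $I$ is well-ordered by rank. A vertex of $I$ that is not the greatest is an entry $y_j$ of some $y\in I$, and its predecessors in $I$ are among $y_0,\dots,y_{j-1}$. Hence $I$ is countable.
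\end{proof}

The next lemma is a Baire category argument.

\begin{lemma}\label{lem:baire}
Let $f$ assign a natural number to each infinite vertex of~$H$. Then there are a finite vertex $p$ and infinite vertices $x^0,x^1,\ldots$ extending $p$ such that, with $p^j:=p\app x^j$,
\[
f(x^j)<|p|\qquad\text{and}\qquad p^j\sqsubseteq x^{j+1}\qquad\text{for all $j$.}
\]
These satisfy $A_{p^{j+1}}\subseteq A_{x^{j+1}}\subseteq A_{p^j}$ and $\bigcap_jA_{p^j}=\emptyset$.
\end{lemma}

\begin{proof}
There are $k\in\N$ and a finite vertex $q$ such that every finite vertex extending $q$ extends to an infinite vertex $x$ with $f(x)=k$. Otherwise we could choose finite vertices $q_0\sqsubset q_1\sqsubset\cdots$ such that no infinite extension of $q_k$ has value~$k$, and their union would have no value at all. Extend $q$ to a finite vertex $p$ with $|p|>k$, and choose the $x^j$ one after another with $f(x^j)=k$.

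The inclusions follow from Lemma~\ref{lem:H}(i). The $x^j$ are distinct, as $x^j$ is an entry of~$x^{j+1}$. A neighbour of $D:=\bigcap_jA_{p^j}$ is an entry of $p^j$ for all large~$j$, and hence an entry of~$p$. So $D$ has no neighbour in the connected set~$A_{p^0}$. Since $x^1\in A_{p^0}\setminus D$, the set $D$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:H}(iii), all the sets $\Dom(\omega)$ in $H$ are countable. Let $T$ be a spanning tree of~$H$, rooted at the empty sequence. For an infinite vertex~$x$, follow $T$ from $x$ towards the root. By Lemma~\ref{lem:H}(ii), the first vertex outside $A_x$ is an entry $x_{f(x)}$ of~$x$. Apply Lemma~\ref{lem:baire} to this function~$f$.

The end $\omega$ of the ray $x^0x^1\ldots$ lives in every region~$A_{p^j}$. The neighbourhood of this region consists of $x^j$ and the entries of~$p$. As the regions have empty intersection, only entries of $p$ can dominate~$\omega$.

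Suppose that $T$ contains a ray from~$\omega$. Then it contains one starting at the root. Let $R$ be a tail of this ray that avoids the entries of~$p$, and choose $j$ so that $R$ starts outside~$A_{p^j}$. Since $R$ enters $A_{p^{j+1}}$, it passes through $x:=x^{j+1}$. Following $T$ from $x$ towards the root, we leave $A_x\subseteq A_{p^j}$ while still on~$R$. So $x_{f(x)}\in R$. But $x_{f(x)}$ is an entry of~$p$, because $f(x)<|p|$. This contradiction shows that $T$ misses~$\omega$.
\end{proof}

\section{$\kappa$-dominated combs and tree-decompositions}\label{sec:td}

\subsection{The duality for countable $\kappa$}
In the countable range we obtain an ordinary decomposition tree, and connected separators as well. We do not claim connected separators in Theorem~\ref{thm:dual}. Leaves of rooted trees are their maximal nodes.

\begin{theorem}\label{thm:td}
For a connected graph $G$, a set $U\subseteq V(G)$ and $\kappa\le\aleph_0$, exactly one of the following holds:
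\begin{enumerate}
\item some comb attached to $U$ is $\kappa$-dominated in $G$;
\item $G$ has a rooted tree-decomposition with finite connected separators that displays $\partial U$ and in which
\begin{itemize}
\item[--] all parts meet $U$ finitely,
\item[--] only parts at leaves can be infinite, and
\item[--] along each ray of the decomposition tree, fewer than $\kappa$ vertices lie in infinitely many separators.
\end{itemize}
\end{enumerate}
\end{theorem}

For $\kappa=1$ this gives \cite[Theorem~2]{BK2}. To see this, select the edges at the root and, recursively, the lowest edges above each selected edge $e$ whose separators avoid that of~$e$. Every ray contains infinitely many selected edges, and comparable selected edges have disjoint separators. So the separators are essentially disjoint in the sense of~\cite{BK2}.

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Assume (ii), and let $v$ dominate $\omega\in\partial U$. The vertex $v$ lies strictly above only finitely many edges of the rooted ray corresponding to~$\omega$, so it lies in the separators of all its other edges. Hence $|\Dom(\omega)|<\kappa$, and (i) fails.

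Now suppose that (i) fails. By Lemma~\ref{lem:finitelevel}, the decomposition $\cR$ from the proof of Theorem~\ref{thm:structure} consists of cells of finite level and is point-finite. So it is an ordinary tree-decomposition, with connected parts $V_C=X_C\cup N(C)$. A vertex lying in infinitely many parts along a ray dominates the corresponding end, by Lemma~\ref{lem:thread}(ii).

For each child $C$ of a cell~$P$, enlarge the part at $C$ to $V_C\cup V_P$. The result is again a tree-decomposition. The separator of the edge $PC$ is now the finite connected set~$V_P$. The vertices strictly above this edge are still those of~$C$, so $\partial U$ is still displayed. Each part has grown by finitely many vertices, and (ii) follows.
\end{proof}

\begin{example}\label{ex:ladders}
Theorem~\ref{thm:td} fails for every uncountable~$\kappa$. Take a ray $r_0r_1\ldots$ and $\kappa$ further disjoint rays, and join the $n$th vertex of each of these to~$r_n$, for all~$n$. Let $U$ be the whole vertex set. Only the $r_n$ have infinite degree, so no comb is $\kappa$-dominated. Deleting finitely many vertices always leaves a cofinite component, so there is just one end~$\omega$.

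Consider a tree-decomposition with finite separators. If $\omega$ corresponded to an end of the tree, the graph would be a countable union of finite sets. So $\omega$ is not displayed, and lives at a node~$t$. All components of $G-V_t$ are then finite. Hence $V_t$ meets all our rays and has size~$\kappa$.
\end{example}

\subsection{Ends with boundedly many dominating vertices}
For a finite bound, the cells also give a result that excludes no combs. For $k=0$ and $U=V(G)$ it is Carmesin's theorem~\cite{Carmesin}; for $k=0$ and general $U$ see \cite[Theorem~10.2]{KKP}. Passing from undominated ends to larger classes was proposed by Carmesin, whose concluding section treats the weaker problem of distinguishing such ends. By Theorem~\ref{thm:counter}, `at most~$k$' cannot be replaced by `finitely many'.

\begin{theorem}
Let $G$ be connected, $U\subseteq V(G)$ and $k\in\N$. Let $\Psi$ be the set of ends in $\partial U$ with at most $k$ dominating vertices. Then $\Psi$ is displayed by a rooted tree-decomposition with finite separators in which the separators of distinct comparable edges share at most $k$ vertices. Moreover, $G$ has a rooted spanning tree with exactly one rooted ray from each end in~$\Psi$.
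\end{theorem}

\begin{proof}
Mark the cell $V(G)$. Whenever $C$ is marked, mark its \emph{successors}: the maximal cells $C'\subsetneq C$ that are regions with $|N(C')\cap N(C)|\le k$. By~(C2), this inequality then holds for any two marked cells $C'\subsetneq C$.

Let $C_0\supsetneq C_1\supsetneq\cdots$ be marked, and let $\cK$ be the thread of cells that include some~$C_n$. Then $|L(\cK)|\le k$, so $\bigcap_nC_n=\emptyset$ by Lemma~\ref{lem:thread}(i). Thus the marked cells form a point-finite tree-like decomposition. By Lemma~\ref{lem:thread}, $\omega_\cK$ is the only end living in all the~$C_n$. Each vertex dominating it lies in almost all $N(C_n)$, so $\omega_\cK\in\Psi$.

Conversely, let $\omega\in\Psi$ live in a marked cell~$C$. The proof of Theorem~\ref{thm:structure} gives a thread $\cK$ containing $C$ with $\omega=\omega_\cK$. All sufficiently small regions $C'$ in $\cK$ satisfy $N(C')\cap N(C)\subseteq L(\cK)\subseteq\Dom(\omega)$. So $\omega$ lives in a successor of~$C$. Hence the marked cells display~$\Psi$.

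For marked~$C$, let $P_C$ be $C$ minus its successors. These sets partition $V(G)$, and $P_C$ is the union of the cores of those cells $K\subseteq C$ that lie in no successor. Let $K\ne C$ be such a cell, or a successor of~$C$. As $C$ is connected, it meets $N(K)$. By (C3) and~\eqref{eq:serve}, the core $X_K$ is therefore adjacent to a core of smaller level inside~$P_C$. It follows that $P_C$ is connected, and that it is adjacent to $P_{C'}$ for every successor~$C'$.

Choose a spanning tree of each $P_C$ and one $P_C$--$P_{C'}$ edge for each successor $C'$ of~$C$. Together they form a spanning tree of~$G$, which we root in $P_{V(G)}$. Each marked cell other than $V(G)$ is entered by exactly one of its edges. So for each $\omega\in\Psi$, exactly one rooted ray enters all the marked cells in which $\omega$ lives.
\end{proof}

\subsection{Combined degrees}
The \emph{combined degree} $\Delta(\omega)$ is $|\Dom(\omega)|$ plus the maximum number of disjoint rays in~$\omega$. In the tree-decompositions of~\cite{AJKP1,APS}, it is the limit inferior of the sizes of the separators leading to a displayed end~$\omega$. This property cannot be added to Theorem~\ref{thm:structure}.

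\begin{theorem}
There is a connected graph $H'$ with the following property. Let $\cR$ be any tree-like decomposition of $H'$ that displays all ends and has $V_{t_\omega}=\Dom(\omega)$ for every end~$\omega$. Then some end $\omega$ of finite combined degree satisfies $|N(C)|>\Delta(\omega)$ for all sufficiently small $C\in t_\omega$.
\end{theorem}

We replace the vertices of $H$ by gadgets in which infinitely many smallest separators share a vertex of finite degree. Related obstructions to distinguishing ends efficiently appear in~\cite{Carmesin,AJKP2}.

\begin{proof}
Take disjoint graphs $G_x$ for $x\in H$ as follows. If $x$ is finite, let $G_x$ be a~$K^4$, and put $Z(x,i):=V(G_x)$ for all~$i$. If $x$ is infinite, let $G_x$ consist of vertices $a_x,b_x,v_x$ and disjoint two-element sets $R^x_0,R^x_1,\dots$. Make every set $Z(x,i):=R^x_i\cup R^x_{i+1}$ complete, and join $v_x$ to $a_x$, to $b_x$ and to both vertices of~$R^x_0$. For every $x$ put
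\[
B(x):=\bigcup_iZ(x_i,i).
\]
To obtain~$H'$, join $B(x)$ completely to $G_x$ if $x$ is finite, and to $\{a_x,b_x\}$ if $x$ is infinite. For finite~$p$, Lemma~\ref{lem:H}(ii) shows that $A'_p:=\bigcup_{y\in A_p}V(G_y)$ is a region with neighbourhood~$B(p)$.

Let $x$ be infinite. Any two vertices of $B(x)$ have common neighbours in $G_{x\rest m}$ for all large~$m$. So $B(x)$ is inseparable and dominates an end~$\omega_x$. Then $a_x$ and $b_x$ dominate $\omega_x$ too. For $m\ge1$, the graphs $G_{(x\rest m)\app x}$ provide disjoint paths from $R^x_m$ to $Z(x_{m-1},m-1)\subseteq B(x)$. Hence all rays in $G_x$ belong to~$\omega_x$.

Now let $\cR$ be given. The vertex $v_x$ has degree four, so it does not lie in the part $\Dom(\omega_x)$. Hence for some $C\in\cR$, either $\omega_x$ lives in $C$ and $v_x\notin C\cup N(C)$, or $\omega_x$ does not live in $C$ and $v_x\in C$. Choose $f(x)$ so that $R^x_m\subseteq C(N(C),\omega_x)$ for all $m\ge f(x)$. If $C'\in\cR$ and $N(C')$ meets~$C$, then $C'\subseteq C$ by~(R1), and so $N(C')\subseteq C\cup N(C)$. Therefore:
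\begin{itemize}
\item[$(\dagger)$] No set $N(C')$ with $C'\in\cR$ contains both $v_x$ and a vertex of some $R^x_m$ with $m\ge f(x)$.
\end{itemize}

Apply Lemma~\ref{lem:baire} to~$f$, and put $n:=|p|$. The regions $A'_{p^j}$ decrease and have empty intersection, so by the direction theorem some end $\omega$ lives in all of them. Their neighbourhoods are $B(p)\cup Z(x^j,n)$, so $\Dom(\omega)=B(p)$. For $j\ge1$ and $x=x^j$, consider
\[
E_j:=\bigcup_{m\le n}\bigl(R^x_m\cup A'_{(x\rest m)\app x}\bigr).
\]
A neighbour of $R^x_i$ outside $G_x$ lies in some $G_y$ with $y_m=x$ and $m\in\{i-1,i\}$, and then $(x\rest m)\app x\sqsubseteq y$. Hence $N(E_j)\subseteq B(p)\cup\{v_x\}\cup R^x_{n+1}$. Also $A'_{p^j}\subseteq E_j\subseteq A'_{p^{j-1}}$. Four disjoint rays in $\omega$ avoiding $B(p)$ would, for large~$j$, all have to enter $E_j$ through three vertices. So $\Delta(\omega)\le|B(p)|+3$.

Next, $D:=\bigcap t_\omega$ is empty. Indeed, a member of $\cR\setminus t_\omega$ that touches $D$ is included in~$D$, by~(R1). So $N(D)\subseteq V_{t_\omega}=B(p)$ is finite and avoids some $C\in t_\omega$. As $C$ is connected and $D\subsetneq C$, this forces $D=\emptyset$.

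Thus all sufficiently small $C\in t_\omega$ avoid $B(p^0)=B(p)\cup Z(x^0,n)$. Fix such a~$C$. Then $B(p)\subseteq N(C)$, because $B(p)$ dominates~$\omega$. Suppose for a contradiction that $F:=N(C)\setminus B(p)$ has at most three vertices. The end $\omega_{x^1}$ does not live in~$C$, since otherwise its four dominating vertices in $Z(x^0,n)$ would lie in~$F$. For large~$j$, on the other hand, $\omega_{x^{j+1}}$ lives in $A'_{p^j}\subseteq C$. So for some~$j$, the end $\omega_{x^{j+1}}$ lives in $C$ while $\omega_{x^j}$ does not. Put $x:=x^j$.

The set $R^x_n\cup R^x_{n+1}$ dominates $\omega_{x^{j+1}}$, so it lies in $C\cup N(C)$. The vertices $a_x$ and $b_x$ dominate~$\omega_x$, so they lie outside~$C$. Take two disjoint rays in $\bigcup_{m>n}R^x_m$ starting in $R^x_{n+1}$. Take also two paths that run from $R^x_n$ down through $R^x_0$ and $v_x$ to $a_x$ and $b_x$ respectively, and that meet only in~$v_x$. All four meet $N(C)$, and hence~$F$. As $|F|\le3$, the set $F$ contains $v_x$ and a vertex of each ray. Since $n>f(x)$, this contradicts~$(\dagger)$.
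\end{proof}

\end{document}
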